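\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\fra{\mathfrak{A}}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\ce{\mathbb C}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\def\co{\operatorname{co}}
\def\aco{\operatorname{aco}}
\def\ext{\operatorname{ext}}
\def\odd{\operatorname{odd}}
\def\hom{\operatorname{hom}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\di{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\begin{document}

\title[Affine Baire classes by separation]{Affine Baire classes of vector-valued functions by a separation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

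\begin{abstract}
We give a short proof of the vector-valued Mokobodzki theorem of Kalenda and Spurn\'y. It rests on Choquet's barycentric theorem and one Hahn--Banach separation. It also yields more: the range space needs only the approximation property, and the approximating maps need no larger norm than their limit. The same separation argument gives a short proof of their theorem on strongly affine Baire mappings defined on simplices and on dual balls of $L_1$-preduals. Finally, we show that the vector-valued Mokobodzki theorem characterizes the approximation property.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mokobodzki, a real affine function of the first Baire class on a compact convex set is the pointwise limit of a sequence of continuous affine functions (see \cite[Theorem 4.24]{lmns}). Vector-valued versions were considered by Mercourakis and Stamati \cite{MeSta}. Kalenda and Spurn\'y \cite{KS} found a gap in their argument and proved the theorem for range spaces with the bounded approximation property. They also treated higher Baire classes on simplices and on dual balls of $L_1$-preduals, extending scalar results from \cite{capon,lusp}. This line of research was continued in \cite{affperf,spurny19}.

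In this paper we derive both theorems from one elementary lemma. The results are stated in Section~\ref{Sec:main}, where we also compare the proofs with the earlier ones. The lemma is proved in Section~\ref{Sec:aux} and the main theorem in Section~\ref{Sec:first}. Section~\ref{Sec:higher} deals with higher classes and Section~\ref{Sec:sharp} with sharpness. We first fix notation and state the classical facts we use. The main theorem requires only Fact~\ref{F:choquet} among them.

\subsection{Baire classes and strongly affine mappings}

Compact convex sets are nonempty subsets of Hausdorff locally convex spaces. Complex spaces are regarded as real ones unless complex multiplication is explicitly used.

For a family $\F$ of mappings from a set to a topological space $L$, put $(\F)_0=\F$. For $1\le\alpha<\omega_1$ let $(\F)_\alpha$ consist of the pointwise limits of sequences from $\bigcup_{\beta<\alpha}(\F)_\beta$. Starting from the continuous mappings $\C(X,L)$ we obtain the classes $\C_\alpha(X,L)$, whose members are the \emph{Baire mappings}. Starting from the continuous affine mappings $\fra(X,L)$ we obtain $\fra_\alpha(X,L)$. If $X$ is a dual unit ball, we may start from those continuous affine mappings which are \emph{odd} ($f(-x)=-f(x)$) or \emph{homogeneous} ($f(zx)=zf(x)$ for complex $z$ with $|z|=1$). This gives $\fra_{\odd,\alpha}(X,L)$ and $\fra_{\hom,\alpha}(X,L)$. By induction on the class, a Baire mapping from a compact space to a metrizable space is Borel and has separable range.

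Let $X$ be a compact convex set, $\M^1(X)$ the set of Radon probabilities on $X$, $r(\mu)$ the barycenter of $\mu\in\M^1(X)$, and $\ep_x$ the Dirac measure at $x$. We write $\mu(u)$ for $\int u\di\mu$. A function $u\colon X\to\er$ is \emph{strongly affine} if for each $\mu\in\M^1(X)$ it is $\mu$-integrable and $\mu(u)=u(r(\mu))$. A mapping $f$ from $X$ to a Fr\'echet space $F$ is strongly affine if $\tau\circ f$ is so for each $\tau\in F^*$. Such a mapping is bounded. Indeed, otherwise $|\tau(f(x_n))|\ge2^n$ for some $\tau\in F^*$ and $x_n\in X$, and $\tau\circ f$ is not integrable with respect to $\sum_n2^{-n}\ep_{x_n}$.

\begin{fact}[Choquet, see {\cite[Theorem I.2.6]{alfsen}}]\label{F:choquet}
Every affine function in $\C_1(X,\er)$ is strongly affine.
\end{fact}

\subsection{Maximal measures and $L_1$-preduals}

For $\sigma,\mu\in\M^1(X)$, the relation $\sigma\prec\mu$ means that $\sigma(u)\le\mu(u)$ for all convex continuous $u$. It implies $r(\sigma)=r(\mu)$. Each $\sigma$ is dominated by a $\prec$-maximal measure, and $X$ is a \emph{simplex} if each of its points is the barycenter of only one maximal measure. An extreme point $x$ is the barycenter only of $\ep_x$. An \emph{$L_1$-predual} is a real or complex Banach space whose dual is isometric to an $L_1$-space.

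\begin{fact}\label{F:max} Let $X$ be a compact convex set.
\begin{itemize}
\item[(a)] For a convex continuous $u\colon X\to\er$, the bounded upper semicontinuous function $\hat u=\inf\{a\in\fra(X,\er)\setsep a\ge u\}$ satisfies
\[\sigma(\hat u)=\sup\{\mu(u)\setsep\mu\succ\sigma,\ \mu\text{ maximal}\},\quad\sigma\in\M^1(X).\]
\item[(b)] If $\ext X$ is $F_\sigma$, it carries every maximal measure.
\end{itemize}
\end{fact}

See \cite[\S\S\,I.3--I.4]{alfsen} for (a) and \cite[Theorem 3.79]{lmns} for (b).

\begin{fact}\label{F:L1}\
\begin{itemize}
\item[(a)] Let $Y$ be a real (complex) $L_1$-predual. Two maximal measures on $(B_{Y^*},w^*)$ with the same barycenter agree on all odd (homogeneous) continuous scalar functions.
\item[(b)] Each countable subset of an $L_1$-predual lies in a separable closed subspace which is an $L_1$-predual.
\item[(c)] A compact convex set $X$ is a simplex if and only if $\fra(X,\er)$ is an $L_1$-predual.
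\end{itemize}
\end{fact}

Assertion (a) is due to Lazar \cite{lazar} and Effros \cite{effros}. For (b) see \cite[\S23, Lemma 1]{lacey}, and for (c) see \cite[Proposition 3.23]{fonf}.

\subsection{Extensions and vector integrals}\label{ssec:ext}

Let $X$ be compact and let $L$ be a closed convex subset of a Fr\'echet space $F$. By Dugundji's theorem \cite{dugundji}, a continuous $L$-valued mapping on a closed subset of a metric space has a continuous $L$-valued extension to the whole space. The same holds for a mapping $w$ on a closed set $H\subset X$. (Embed $w(H)$ into the Hilbert cube by some $j$, extend $j\circ w$ by Tietze's theorem, and extend $j^{-1}$ by Dugundji's.) Further, $L$ is a retract of $F$, and composing with the retraction gives
\begin{equation}\label{eq:range}
g\in\C_\alpha(X,F),\ g(X)\subset L\quad\Longrightarrow\quad g\in\C_\alpha(X,L).
\end{equation}

For a signed Radon measure $\nu$ on $X$ and a bounded Baire mapping $g\colon X\to F$ there is a unique $\nu(g)\in F$ with $\tau(\nu(g))=\nu(\tau\circ g)$ for $\tau\in F^*$. By the Hahn--Banach theorem, $\nu(g)\in\norm{\nu}\ov{\aco}\,g(X)$ and $p(\nu(g))\le|\nu|(p\circ g)$ for each continuous seminorm $p$. Hence $\nu(g_n)\to\nu(g)$ whenever $g_n\to g$ \emph{boundedly}, that is, pointwise and with $\bigcup_ng_n(X)$ bounded. (For continuous $g$ the integral exists by \cite[Theorem 3.27]{rudin}. The seminorm inequality and completeness of $F$ carry its existence over to bounded limits, which suffices by \eqref{eq:range}.)

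\section{Main results}\label{Sec:main}

We begin with the first class. A Banach space $E$ has the \emph{approximation property} if on each compact subset of $E$ the identity is a uniform limit of finite-rank operators. If these operators can always be taken of norm at most $\lambda$, then $E$ has the \emph{$\lambda$-bounded approximation property}. Our main theorem is the following.

\begin{thm}\label{T:ap}
Suppose that a Banach space $E$ has the approximation property, and let $f\in\C_1(X,E)$ be an affine mapping on a compact convex set $X$. Then $f\in\fra_1(X,E)$. If $f(X)\subset B_E$, then $f\in\fra_1(X,B_E)$.
\end{thm}

This contains \cite[Theorem 2.2]{KS}, which assumes the $\lambda$-bounded approximation property and yields $f\in\fra_1(X,\lambda B_E)$. The proof in \cite{KS}, the only complete one known to us, first settles finite-dimensional ranges with control of the norm. That step combines the scalar Mokobodzki theorem, a linearization on $\fra(X,\er)^*$, Dean's form of local reflexivity \cite{dean} and a result of Odell and Rosenthal \cite{odro}. It leads to the class $\fra_2$, and a further lemma based on \cite{MeSta} lowers the class to one.

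We use none of these results, and the scalar Mokobodzki theorem is reproved as the case $E=\er$. The point is to separate from the whole linear space $\fra(X,E)$. Then mappings of finite rank never have to be approximated: it suffices that the separating measure annihilates them, which is Fact~\ref{F:choquet}. The norm bound is inherited from the continuous mappings converging to $f$.

The assumption on $E$ is now the best possible.

\begin{thm}\label{T:converse}
If a Banach space $E$ fails the approximation property, then on some metrizable compact convex set $X$ there is an affine $f\in\C_1(X,E)$ which lies in none of the classes $\fra_\alpha(X,E)$, $\alpha<\omega_1$.
\end{thm}

Together, these two theorems answer Questions 10.1 and 10.2 of \cite{KS}.

We next turn to higher classes. The following statement is \cite[Theorem 2.6]{KS}.

\begin{thm}\label{T:higher}
Let $X$ be one of the following sets:
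\begin{itemize}
\item[(S)] a simplex;
\item[(R)] $(B_{Y^*},w^*)$ for a real $L_1$-predual $Y$;
\item[(C)] $(B_{Y^*},w^*)$ for a complex $L_1$-predual $Y$.
\end{itemize}
Let $F$ be a Fr\'echet space and $1\le\alpha<\omega_1$. Put $\gamma=\alpha$ if $\alpha=1$ or $\ext X$ is $F_\sigma$, and $\gamma=1+\alpha$ otherwise. Then every strongly affine $f\in\C_\alpha(X,F)$ lies in $\fra_\gamma(X,F)$.

In case (R), if $f$ is odd, it lies in $\fra_{\odd,\gamma}(X,F)$. In case (C), if $F$ is complex and $f$ is homogeneous, it lies in $\fra_{\hom,\gamma}(X,F)$.
\end{thm}

Here we keep the outline of \cite{KS}: an integral operator fixing $f$, induction on the class, reduction to metrizable sets, and exhaustion of $\ext X$ by compact sets. The separation lemma replaces the three affine selection theorems used there. We need neither the structure theory of odd and anti-homogeneous measures nor the solutions of the two Dirichlet problems, and the three cases are handled together. The results of \cite{KS} on the dilation mapping, Dirichlet problems and selections are not reproved here.

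\section{A separation lemma}\label{Sec:aux}

In this section we give a sufficient condition for membership in $\fra_1$. The passage to scalar functions on a product is taken from \cite[Proposition 2.8]{MeSta} and \cite[Lemma 3.4]{KS}. Comparing convex combinations of the tail of a sequence with a subspace is a classical device, used for example in \cite{odro}.

Let $X$ be a compact convex set and $F$ a Fr\'echet space. Fix seminorms $p_1\le p_2\le\cdots$ generating the topology of $F$; in a Banach space we take each $p_n$ to be the norm. Let $B_n$ be the weak$^*$ compact set $\{\tau\in F^*\setsep|\tau|\le p_n\}$. For $u\colon X\to F$ put
\[\wt u(x,\tau)=\tau(u(x)),\qquad\norm{u}_n=\sup_{x\in X}p_n(u(x))=\sup_{X\times B_n}|\wt u|.\]
If $u$ is continuous, then $\wt u$ is continuous on $X\times B_n$, because there
\[|\wt u(x',\tau')-\wt u(x,\tau)|\le p_n(u(x')-u(x))+|(\tau'-\tau)(u(x))|.\]

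A \emph{test measure} is a signed Radon measure $\mu$ on some $X\times B_n$ such that $\mu(\wt a)=0$ for all $a\in\fra(X,F)$. Let $\W(X,F)$ be the space of bounded mappings $u\colon X\to F$ such that $\wt u$ is Borel on each $X\times B_n$ and $\mu(\wt u)=0$ for each test measure $\mu$. By dominated convergence, $\W(X,F)$ contains the limits of its boundedly convergent sequences.

\begin{lemma}\label{L:rank}
Let $u\colon X\to\er$ be a strongly affine Borel function.
\begin{itemize}
\item[(a)] If a signed Radon measure $\nu$ on $X$ annihilates $\fra(X,\er)$, then $\nu(u)=0$.
\item[(b)] For each $e\in F$ the mapping $x\mapsto u(x)e$ belongs to $\W(X,F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\nu\ne0$. As $\nu(1)=0$, we have $\nu=c(\nu_1-\nu_2)$ with $c>0$ and $\nu_1,\nu_2\in\M^1(X)$. The assumption gives $r(\nu_1)=r(\nu_2)$, so $\nu_1(u)=\nu_2(u)$.

(b) Given a test measure $\mu$, apply (a) to the projection onto $X$ of the measure $\tau(e)\di\mu(x,\tau)$.
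\end{proof}

\begin{lemma}\label{L:sep}
Let $f\in\W(X,F)$ and let $D\subset\C(X,F)$ be convex and uniformly bounded. Suppose that for each $\nu\in\M^1(X)$ some sequence in $D$ converges to $f$ $\nu$-almost everywhere. Then for each $n\in\en$ there are $w\in D$ and $a\in\fra(X,F)$ with $\norm{w-a}_n<\frac1n$.
\end{lemma}

\begin{proof}
Suppose not. Then the convex set $\{\wt w-\wt a\setsep w\in D,\ a\in\fra(X,F)\}$ misses the open ball of radius $\frac1n$ about zero in $\C(X\times B_n,\er)$. The Hahn--Banach theorem gives a measure $\mu$ of norm one on $X\times B_n$ with
\[\mu(\wt w)-\mu(\wt a)\ge\tfrac1n,\quad w\in D,\ a\in\fra(X,F).\]
Since $\fra(X,F)$ is a linear space, $\mu$ is a test measure, and $\mu(\wt w)\ge\frac1n$ for $w\in D$. Apply the hypothesis to the projection $\nu$ of $|\mu|$ onto $X$. Dominated convergence gives $\mu(\wt f)\ge\frac1n$, contrary to $f\in\W(X,F)$.
\end{proof}

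\begin{cor}\label{C:one}
Let $f\in\W(X,F)$ and let $h_k\in\C(X,F)$ converge to $f$ boundedly. Then $f\in\fra_1(X,F)$. If $F$ is a Banach space and all $h_k$ take values in $B_F$, then $f\in\fra_1(X,B_F)$.
\end{cor}

\begin{proof}
Lemma~\ref{L:sep} provides $w_n\in\co\{h_k\setsep k\ge n\}$ and $a_n\in\fra(X,F)$ such that $\norm{w_n-a_n}_n<\frac1n$. Then $w_n\to f$ pointwise, and so $a_n\to f$ pointwise. For the second assertion use the mappings $\frac n{n+1}a_n$.
\end{proof}

\section{Affine maps of the first class}\label{Sec:first}

We can now prove the main theorem. The way the bound on the operators is avoided is in the spirit of Grothendieck's theorem that a separable dual space with the approximation property has the $1$-bounded one (see \cite[Chapter VIII]{DU}). A related result on weakly compact operators is proved in \cite{LNO}.

\begin{proof}[Proof of Theorem~\ref{T:ap}]
By Fact~\ref{F:choquet}, $f$ is strongly affine and hence bounded, so we may assume that $f(X)\subset B_E$. Choose continuous mappings converging pointwise to $f$. After composing them with $e\mapsto e/\max\{1,\norm e\}$, they take values in $B_E$. By Corollary~\ref{C:one} it remains to show that $\mu(\wt f)=0$ for each test measure $\mu$ of norm one.

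Let $m$ be the image of $|\mu|$ under $(x,\tau)\mapsto f(x)$. It is a Borel probability carried by a closed separable subset of $B_E$. If $S=\sum_i\tau_i(\cdot)e_i$ is a finite-rank operator on $E$, then $S\circ f=\sum_i(\tau_i\circ f)e_i$ belongs to $\W(X,E)$ by Lemma~\ref{L:rank}(b). Therefore
\begin{equation}\label{eq:est}
|\mu(\wt f)|=|\mu(\wt f-\wt{S\circ f})|\le\int\norm{e-Se}\di m(e).
\end{equation}
Under the bounded approximation property the proof ends here: a bounded sequence of finite-rank operators converges to the identity $m$-almost everywhere, and dominated convergence applies.

In general, by tightness of $m$ choose compact sets $\emptyset=C_0\subset C_1\subset\dots\subset B_E$ with $m(B_E\setminus C_j)\le4^{-j}$. The set $C=\{0\}\cup\bigcup_j2^{-j}C_j$ is compact. Given $\ep>0$, take $S$ of finite rank with $\norm{e-Se}\le\ep$ on $C$. Then $\norm{e-Se}\le2^j\ep$ on $C_j$, so the integral in \eqref{eq:est} is at most
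\[\sum_{j=1}^\infty2^j\ep\,m(C_j\setminus C_{j-1})\le\ep\sum_{j=1}^\infty2^j4^{1-j}=4\ep.\]
Hence $\mu(\wt f)=0$.
\end{proof}

\section{Strongly affine mappings of higher classes}\label{Sec:higher}

This section contains the proof of Theorem~\ref{T:higher}, and $X$ and $F$ are as in that theorem. For $g\in\C(X,\er)$ define $Qg\in\C(X,\er)$ by
\[
Qg(x)=\begin{cases}
g(x)&\text{in case (S)},\\
g(0)+\frac12(g(x)-g(-x))&\text{in case (R)},\\
g(0)+\frac1\pi\int_0^{2\pi}g(e^{it}x)\cos t\di t&\text{in case (C)}.
\end{cases}
\]
Then $Q$ is linear, $\norm Q\le3$, and $Q$ fixes affine functions. If $g$ is convex, $Qg$ is a difference of two convex continuous functions (in case (C), split the cosine into its positive and negative parts).

For each $x\in X$ choose a maximal measure $\mu_x$ with barycenter $x$. The formula $\nu_x(g)=\mu_x(Qg)$ defines a signed Radon measure with $\norm{\nu_x}\le3$. It does not depend on the choice of $\mu_x$. In case (S) this is trivial. In the other cases it follows from Fact~\ref{F:L1}(a), since $Qg-g(0)$ is odd, or is the real part of the homogeneous function $x\mapsto\frac1\pi\int_0^{2\pi}e^{-it}g(e^{it}x)\di t$.

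For a bounded Baire mapping $g$ from $X$ to $\er$ or $F$ put
\[Tg(x)=\nu_x(g),\quad x\in X.\]
By Section~\ref{ssec:ext}, $T$ preserves bounded convergence. Since $\nu_x-\ep_x$ annihilates $\fra(X,\er)$, Lemma~\ref{L:rank}(a) gives
\begin{equation}\label{eq:fix}
Tf=f\quad\text{for each strongly affine Baire mapping }f\colon X\to F.
\end{equation}

The scalar part of the next lemma is a common form of known envelope formulas; compare \cite[Theorem II.3.7]{alfsen} and \cite[\S21, Theorem 7]{lacey}.

\begin{lemma}\label{L:T}
Let $g\in\C(X,F)$.
\begin{itemize}
\item[(a)] $Tg$ is a strongly affine Borel mapping with relatively compact range, and its restriction to $\ext X$ is continuous. If $X$ is metrizable, then $Tg\in\C_1(X,F)$.
\item[(b)] $Tg\in\W(X,F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let first $F=\er$. On $\ext X$ we have $Tg=Qg$, which is continuous. The other properties are preserved by linear combinations and uniform limits, so by the Stone--Weierstrass theorem we may assume that $g$ is convex. Write $Qg=u-v$ with $u,v$ convex and continuous, and let $\sigma\in\M^1(X)$. Each maximal $\mu\succ\sigma$ has barycenter $r(\sigma)$, so $\mu(u)=\mu(v)+Tg(r(\sigma))$. Taking suprema and using Fact~\ref{F:max}(a), we obtain
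\[\sigma(\hat u-\hat v)=Tg(r(\sigma)).\]
For Dirac measures this says that $Tg=\hat u-\hat v$. For general $\sigma$ it then says that $Tg$ is strongly affine. As a difference of bounded upper semicontinuous functions, $Tg$ is Borel, and it is of the first class if $X$ is metrizable.

For general $F$, the range of $Tg$ lies in the compact metrizable convex set $C=3\,\ov{\aco}\,g(X)$, and $\tau\circ Tg=T(\tau\circ g)$ for $\tau\in F^*$. A sequence in $F^*$ separating the points of $C$ embeds $C$ homeomorphically onto a compact convex subset of $\er^\en$. Hence all the assertions follow from the scalar case (for the last one, use \eqref{eq:range} in $\er^\en$).

(b) Partitions of unity give finite sums $g_n=\sum_i\varphi_{n,i}e_{n,i}$, with $\varphi_{n,i}\in\C(X,\er)$ and $e_{n,i}\in g(X)$, which converge boundedly to $g$. By (a) and Lemma~\ref{L:rank}(b), $Tg_n=\sum_i(T\varphi_{n,i})e_{n,i}\in\W(X,F)$. Finally, $Tg_n\to Tg$ boundedly.
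\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
The set $L=\ov{\aco}\,f(X)$ is bounded, $f\in\C_\alpha(X,L)$ by \eqref{eq:range}, and $f=Tf$ by \eqref{eq:fix}.

\smallskip
\emph{The case $\alpha=1$.} Let $h_k\in\C(X,L)$ converge pointwise to $f$. Then $Th_k\to f$ boundedly, so $f\in\W(X,F)$ by Lemma~\ref{L:T}(b). Corollary~\ref{C:one} gives $f\in\fra_1(X,F)$.

\smallskip
\emph{The case of metrizable $X$.} By Lemma~\ref{L:T}, \eqref{eq:range} and Corollary~\ref{C:one}, $T$ maps $\C(X,L)$ into $\fra_1(X,F)$. By transfinite induction it maps $\C_\alpha(X,L)$ into $\fra_{1+\alpha}(X,F)$. Thus $f\in\fra_{1+\alpha}(X,F)$.

\smallskip
\emph{The general case.} In case (S) put $Y=\fra(X,\er)$ and embed $X$ into $(Y^*,w^*)$ by evaluation. Now in all three cases $X$ lies in the dual of an $L_1$-predual $Y$. Choose a countable $\F\subset\C(X,F)$ with $f\in(\F)_\alpha$. Each $h\in\F$ is weak$^*$ uniformly continuous and $F$ is metrizable. So there is a countable $N\subset Y$ such that $h(x)$ depends only on $x|_N$ for every $h\in\F$. In case (S) we add the constant function $1$ to $N$.

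By Fact~\ref{F:L1}(b), $N$ lies in a separable $L_1$-predual $Y_0\subset Y$. Let $\pi\colon Y^*\to Y_0^*$ be the restriction map. The compact convex set $X_0=\pi(X)$ is metrizable, and in cases (R) and (C) it equals $B_{Y_0^*}$. In case (S), $Y_0$ embeds isometrically into $\fra(X_0,\er)$. Its image contains the constants and the weak$^*$ continuous linear functionals, so it is dense (see \cite[Corollary I.1.5]{alfsen}) and hence is the whole space. Thus $X_0$ is a simplex by Fact~\ref{F:L1}(c).

Since $\pi\colon X\to X_0$ is a quotient map, the members of $\F$ factor continuously through it. By induction, $f=f_0\circ\pi$ with $f_0\in\C_\alpha(X_0,F)$. Each $\sigma\in\M^1(X_0)$ is the image of some $\mu\in\M^1(X)$, whence
\[\sigma(f_0)=\mu(f)=f(r(\mu))=f_0(r(\sigma)).\]
So $f_0$ is strongly affine. The metrizable case gives $f_0\in\fra_{1+\alpha}(X_0,F)$, and therefore $f\in\fra_{1+\alpha}(X,F)$.

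\smallskip
\emph{The case when $\ext X$ is $F_\sigma$.} It suffices to show that $Tg\in\fra_1(X,F)$ for $g\in\C_1(X,L)$, since by induction $T$ then maps $\C_\alpha(X,L)$ into $\fra_\alpha(X,F)$. Let $g_n\in\C(X,L)$ converge pointwise to $g$, and let compact sets $K_n$ increase to $\ext X$. Put
\[D_n=\{w\in\C(X,3L)\setsep w=Tg_n\text{ on }K_n\}.\]
We check that Lemma~\ref{L:sep} applies to $Tg_n\in\W(X,F)$ and $D_n$. Let $\nu\in\M^1(X)$. By Lemma~\ref{L:T}(a) and Luzin's theorem there are compact sets $H_k\subset X\setminus K_n$ such that $\nu(K_n\cup H_k)>1-2^{-k}$ and $Tg_n$ is continuous when restricted to $K_n\cup H_k$. By Section~\ref{ssec:ext} these restrictions extend to members of $D_n$, and as $k\to\infty$ the extensions converge to $Tg_n$ $\nu$-almost everywhere.

We thus obtain $w_n\in D_n$ and $a_n\in\fra(X,F)$ with $\norm{w_n-a_n}_n<\frac1n$. The strongly affine mappings $a_n-Tg_n$ are uniformly bounded and tend to zero on $\ext X$. By Fact~\ref{F:max}(b), for $x\in X$ and $j\in\en$,
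\[p_j(a_n(x)-Tg_n(x))\le\int_{\ext X}p_j\circ(a_n-Tg_n)\di\mu_x\longrightarrow0.\]
As $Tg_n\to Tg$ pointwise, we conclude that $a_n\to Tg$ pointwise.

\smallskip
\emph{Odd and homogeneous mappings.} For an affine $a\colon X\to F$ on a dual ball, $b=a-a(0)$ is real-linear, hence odd. In the complex setting, $x\mapsto\frac12(b(x)-ib(ix))$ is complex-linear, hence homogeneous. These two operations on $a$ preserve continuity and pointwise convergence, so they map $\fra_\gamma$ into $\fra_{\odd,\gamma}$ and $\fra_{\hom,\gamma}$, respectively. The first fixes $f$ if $f$ is odd, and the second fixes $f$ if $f$ is homogeneous.
\end{proof}

\section{Sharpness of the main theorem}\label{Sec:sharp}

It remains to prove Theorem~\ref{T:converse}; nothing above depends on this section. We combine the induction from the proof of \cite[Example 2.3]{KS} with the construction which shows that a space with a basis may have a separable dual without the approximation property (see \cite[Theorem 1.e.7]{LT}). The following known results are used.
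\begin{itemize}
\item[(i)] A weakly compact subset of a Banach space $E$ lies in $J(B_R)$ for some reflexive space $R$ and some injective operator $J\colon R\to E$ \cite{DFJP}.
\item[(ii)] Each separable Banach space is isomorphic to $Z^{**}/Z$ for some Banach space $Z$ such that $Z^{**}$ has a Schauder basis (Lindenstrauss, see \cite[Theorem 1.d.3]{LT}).
\item[(iii)] A mapping from a metric space to a separable Banach space is of the first Baire class if preimages of open sets are $F_\sigma$ (see \cite[Theorem 3.7]{vesely}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
We may work with real scalars. Indeed, if $E$ is complex and a real-linear finite-rank operator $S$ approximates the identity on $K\cup iK$, then the complex-linear operator $e\mapsto\frac12(Se-iS(ie))$ approximates it on $K$.

Assume that there is no $f$ as in the statement, and let $K\subset E$ be compact. Then $K\subset\ov{\co}\{e_n\setsep n\in\en\}$ for a null sequence $(e_n)$ \cite[Proposition 1.e.2]{LT}. Choose positive $t_n\to\infty$ with $t_ne_n\to0$ and apply (i) to $\{0\}\cup\{t_ne_n\setsep n\in\en\}$. The vectors $J^{-1}e_n$ tend to zero in $R$. Their closed convex hull $K_0$ is therefore compact, and $K\subset J(K_0)$. Passing to a subspace, we may assume that $R$ is separable.

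Apply (ii) to $R^*$ and put $Y=Z^{**}$. Then $Y^*\cong Z^*\oplus R$ is separable. We regard $R$ as a subspace of $Y^*$ and let $P$ be a projection onto it. Let $X=(B_{Y^*},w^*)$. Norm open subsets of $Y^*$ are countable unions of closed balls, which are weak$^*$ closed. So by (iii) the affine mapping $f=JP|_X$ is of the first class. By our assumption, $f\in\fra_\alpha(X,E)$ for some $\alpha<\omega_1$.

Let $\G$ be the space of bounded operators from $Y^*$ to $E$ which on each norm compact set are uniform limits of finite-rank operators. By the Banach--Steinhaus theorem, $\G$ is closed under pointwise limits of sequences. If $a\in\fra(X,E)$, then $a-a(0)$ extends to an operator $U$ which is weak$^*$-to-norm continuous on bounded sets. Hence $UP_n^*\to U$ pointwise, where $P_n$ are the basis projections of $Y$, and so $U\in\G$. By transfinite induction, the linear part of every member of $\fra_\alpha(X,E)$ lies in $\G$. In particular, $JP\in\G$.

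Given $\ep>0$, we thus find finitely many $\rho_i\in R^*$ and $v_i\in E$ with
\[\sup_{y\in K_0}\Bigl\|Jy-\sum_i\rho_i(y)v_i\Bigr\|<\ep.\]
Since $J$ is injective and $R$ is reflexive, $J^*(E^*)$ is norm dense in $R^*$. We may therefore take $\rho_i=\tau_i\circ J$ with $\tau_i\in E^*$. Then $\sum_i\tau_i(\cdot)v_i$ is within $\ep$ of the identity on $K$. So $E$ has the approximation property, a contradiction.
\end{proof}

By \cite{willis} there is a Banach space which has the compact approximation property and fails the approximation property. Consequently, the former cannot replace the latter in Theorem~\ref{T:ap}.

\end{document}
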